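\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\al}{\alpha}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
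\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the model theorem in the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<r<1$. Bello and Yakubovich showed that an invertible Hilbert space
operator $T$ satisfies
\[
-T^{*2}T^2+(1+r^2)T^*T-r^2I\ge0
\]
exactly when it extends to the direct sum of a certain bilateral weighted shift
and a normal operator with spectrum on the circles $\abs{z}=r$ and $\abs{z}=1$.
We deduce this model from one finite identity for the commuting pair
$(T,rT^{-1})$, with no preliminary estimate on $T$. We also recover the
complete $\sqrt2$-spectral bound, and we show, without Agler's dilation theorem,
that the inequality holds whenever the closed annulus is a spectral set for $T$.
\end{abstract}

\maketitle

\section{Introduction}

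Fix $0<r<1$, and put
\[
\A:=\{r<\abs{z}<1\},\qquad \B:=\C\setminus\cl\A .
\]
Let $T$ be a bounded operator on a complex Hilbert space $H$. One calls $\cl\A$
a $K$-spectral set for $T$ if it contains the spectrum of $T$ and
\[
\norm{F(T)}\le K\max_{z\in\cl\A}\norm{F(z)}
\]
for all scalar rational functions $F$ with poles off $\cl\A$. It is a complete
$K$-spectral set if matrix-valued $F$ of every size are allowed. We write
$\Sp\A$ for the class of operators having $\cl\A$ as a $1$-spectral set. By a
theorem of Agler \cite{Agler85}, $\cl\A$ is completely $1$-spectral for each of
them.

Bello and Yakubovich \cite{BY} associated a wider class with the polynomial
$\al(t):=(1-t)(t-r^2)$. This class, $\BC_\al$, is formed by the invertible
operators $T$ for which
\[
\al(T^*,T):=-T^{*2}T^2+(1+r^2)T^*T-r^2I\ge0 .
\]
For $T\in\BC_\al$, let $D:=\al(T^*,T)^{1/2}$ and $\FD:=\cl{DH}$.

Their model acts on the following spaces. Given a Hilbert space $E$, let
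$H^2_r(\B,E)$ be the space of functions $f\colon\B\to E$ that have expansions
$\sum_{n\ge0}f_nz^n$ in $\abs{z}<r$ and $\sum_{n<0}f_nz^n$ in $\abs{z}>1$, with
\[
\norm{f}^2:=\frac1{1-r^2}\Big(\sum_{n\ge0}r^{2n}\norm{f_n}^2
+\sum_{n<0}\norm{f_n}^2\Big)<\infty .
\]
On this space, set
\[
M_z^tf(z):=zf(z)-\big(zf(z)\big)\big|_{z=\infty}.
\]
A \emph{part} of an operator is its restriction to a closed invariant subspace.
The purpose of this note is to give a simpler proof of the main result of
\cite{BY}.

\begin{theorem}[Model theorem, {\cite[Theorem~1.2]{BY}}]\label{thm:model}
For an invertible operator $T$, the two conditions below are equivalent.
\begin{enumerate}[\rm(i)]
\item $\al(T^*,T)\ge0$.
\item There are a Hilbert space $E$ and a subnormal operator $S$, whose minimal
normal extension has spectrum in $\partial\A$, such that $T$ is unitarily
equivalent to a part of
\[
(M_z^t\text{ on }H^2_r(\B,E))\oplus S .
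\]
\end{enumerate}
Under {\rm(i)}, one may choose $E=\FD$ and $S=U\oplus rU^*$ with $U$ unitary.
\end{theorem}

The proof in \cite{BY} begins with a concavity argument, which shows that $T$
and $R:=rT^{-1}$ are contractions, so that $\norm{T^nx}$ and $\norm{R^nx}$
converge. These limits are used to evaluate two series, the second one by
comparing the defect operators of $T$ and $R$. Two asymptotic spaces are then
built from $T$, and a normal operator is defined on each.

Here the norm estimates, the existence of the limits and the evaluation of both
series are all replaced by the hereditary form of
\[
(1-t)(1-s)\sum_{j,k=0}^{N-1}t^js^k=1-t^N-s^N+r^{2N},\qquad ts=r^2 .
\]
It writes $(1+r^{2N})\norm{x}^2$ as a sum of three non-negative terms, one for
each of the summands $M_z^t$, $U$ and $rU^*$ (Lemma~\ref{lem:square}). Each term
is therefore bounded, and a Banach limit turns the identity into the required
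isometry. The operator $U$ is the shift on bounded sequences in $H$, and does
not depend on $T$. That $T$ and $R$ are contractions comes out as a corollary.
Apart from elementary Hilbert space theory, only the existence of a Banach limit
is used.

We also reprove the two other principal results of \cite{BY}. One is the
$\sqrt2$-spectral bound (Theorem~\ref{thm:sqrt2}). The other compares $\BC_\al$
with $\Sp\A$ and with the class $\BC_{1,r}$ of invertible operators $T$ such
that $T$ and $rT^{-1}$ are contractions.

\begin{theorem}[{\cite[Theorem~1.1]{BY}}]\label{thm:inclusions}
$\Sp\A\subsetneq\BC_\al\subsetneq\BC_{1,r}$.
\end{theorem}

In \cite{BY}, the first inclusion is derived from the bundle shift model of
$\Sp\A$, which rests on Agler's theorem. We obtain it from the positivity of the
Fej\'er kernel.

Several ingredients come from earlier work. The isometry that we arrive at is,
up to a natural identification, the one found in \cite{BY}. The form
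\eqref{eq:q} below is the one in Brehmer's positivity condition for a pair of
commuting contractions \cite{Bre61}, and summing it over a square is a familiar
step in models on the polydisc; see Curto and Vasilescu \cite{CV93}. Tsikalas
\cite{Tsi22} observed that the reproducing kernel attached to $\al$ is a
multiple of the Szeg\H{o} kernel of the bidisc composed with $z\mapsto(z,r/z)$.
Formula \eqref{eq:quadrant} is a counterpart of this fact for coefficients. The
use of Banach limits to produce unitary operators goes back to Sz.-Nagy
\cite{SzN47}; see also K\'erchy \cite{Ker89}. Our observation is that the
relation $TR=rI$ determines the far corner of the square. For this reason the
summation needs no contractivity assumption and gives the whole model, including
its boundary part.

Among later papers on $\BC_\al$, McCullough and Pascoe \cite{McCP23} recast
Theorem~\ref{thm:model} in terms of block matrices and, relying on \cite{BY} for
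its proof, identify the Agler boundary of the class. Pal and Tomar \cite{PT25}
describe $\BC_\al$ by means of spherical contractions.

Section~\ref{sec:model} contains the complete proof of Theorem~\ref{thm:model}.
In Section~\ref{sec:dual} we compute the adjoint of $M_z^t$ and prove
Theorem~\ref{thm:inclusions}. The spectral bound is derived in
Section~\ref{sec:consequence}.

\section{The functional model for the class \texorpdfstring{$\BC_\al$}{C alpha}}
\label{sec:model}

For an invertible operator $T$ on $H$, put $R:=rT^{-1}$ and
\begin{equation}\label{eq:q}
q_T(x):=\norm{x}^2-\norm{Tx}^2-\norm{Rx}^2+\norm{TRx}^2,\qquad x\in H .
\end{equation}
Since $TR=RT=rI$, we have $q_T(x)=\ip{\al(T^*,T)T^{-1}x}{T^{-1}x}$. Thus
$T\in\BC_\al$ if and only if $q_T\ge0$, and then $q_T(x)=\norm{DT^{-1}x}^2$.

We describe $f\in H^2_r(\B,E)$ by its \emph{coordinates} $(b_n)_{n\in\Z}$,
defined by
\begin{equation}\label{eq:coord}
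f(z)=\sum_{n\ge1}b_nz^{-n}\quad(\abs{z}>1),\qquad
f(z)=-\sum_{n\le0}b_nz^{-n}\quad(\abs{z}<r).
\end{equation}
Then $M_z^tf=zf-b_1$ has coordinates $(b_{n+1})_{n\in\Z}$, and
\[
\norm{f}^2=\sum_{n\in\Z}w_n\norm{b_n}^2,\qquad
w_n:=\frac{\min\{1,r^{-2n}\}}{1-r^2}=\sum_{k\ge\max\{0,-n\}}r^{2k}.
\]
The ratios $w_{n-1}/w_n$ equal $1$ or $r^2$, so $M_z^t\in\BC_{1,r}$. Putting
$j=n+k$ turns the norm into a sum over a quadrant:
\begin{equation}\label{eq:quadrant}
\norm{f}^2=\sum_{j,k\ge0}\norm{r^kb_{j-k}}^2 .
\end{equation}

\begin{lemma}\label{lem:square}
Let $T\in\BC_\al$, $x\in H$ and $b_n:=DT^{n-1}x$ for $n\in\Z$. For every
$N\ge1$,
\begin{equation}\label{eq:square}
\sum_{j,k=0}^{N-1}\norm{r^kb_{j-k}}^2+\norm{T^Nx}^2+\norm{R^Nx}^2
=(1+r^{2N})\norm{x}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u_{j,k}:=\norm{T^jR^kx}^2$. By \eqref{eq:q},
\[
\norm{r^kb_{j-k}}^2=q_T(T^jR^kx)=u_{j,k}-u_{j+1,k}-u_{j,k+1}+u_{j+1,k+1}.
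\]
Summing over $0\le j,k\le N-1$ leaves $u_{0,0}-u_{N,0}-u_{0,N}+u_{N,N}$, and
$u_{N,N}=r^{2N}\norm{x}^2$.
\end{proof}

Fix a Banach limit $\Lim$, that is, a positive, shift-invariant linear
functional on $\ell^\infty$ that agrees with the usual limit on convergent
sequences \cite[Section~III.7]{Con90}. Give the space of bounded sequences
$y=(y_N)_{N\ge1}$ in $H$ the semi-inner product $\Lim\ip{y_N}{y'_N}$. Let $\CK$
be the Hilbert space obtained by factoring out the null vectors and completing.
The shift $(y_N)\mapsto(y_{N+1})$ is surjective and preserves the semi-inner
product, so it induces a unitary operator $U$ on $\CK$.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Assume (i). Each of the three terms on the left of \eqref{eq:square} is at most
$2\norm{x}^2$. Hence, by \eqref{eq:quadrant}, the vectors $b_n=DT^{n-1}x$ are
the coordinates of a function $\CO x\in H^2_r(\B,\FD)$, and the sequences
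\[
W_+x:=(T^Nx)_{N\ge1},\qquad W_-x:=(R^Nx)_{N\ge1}
\]
define elements of $\CK$. Applying $\Lim$ to \eqref{eq:square} gives
\[
\norm{\CO x}^2+\norm{W_+x}^2+\norm{W_-x}^2=\norm{x}^2 ,
\]
so $Vx:=\CO x\oplus W_+x\oplus W_-x$ is a linear isometry. By definition,
$\CO T=M_z^t\CO$, $W_+T=UW_+$ and $W_-R=UW_-$. The last relation means that
$W_-T=rU^*W_-$. Therefore
\begin{equation}\label{eq:intertwine}
VT=JV,\qquad J:=M_z^t\oplus U\oplus rU^* .
\end{equation}
This proves (ii), with $E=\FD$ and the normal operator $S=U\oplus rU^*$.

Now assume (ii). Write $M=M_z^t$, and let $f\in H^2_r(\B,E)$ have coordinates
$(b_n)$. By \eqref{eq:quadrant}, the squared norms of $f$, $Mf$, $rM^{-1}f$ and
$rf$ are the sums of $\norm{r^kb_{j-k}}^2$ over the quadrants with corners
$(j,k)=(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, respectively. By
inclusion--exclusion, $q_M(f)=\norm{b_0}^2\ge0$, so $\al(M^*,M)\ge0$. The minimal
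normal extension $Q$ of $S$ satisfies $\al(Q^*,Q)=\al(Q^*Q)=0$, because the
spectrum of $Q^*Q$ lies in $\{r^2,1\}$. Thus $X:=M\oplus Q$ satisfies
\[
\norm{X^2y}^2+r^2\norm{y}^2\le(1+r^2)\norm{Xy}^2
\]
for all $y$. Every part of $X$ inherits this inequality, and for $T$ it is (i).
\end{proof}

The first component of $V$ is the output transform of \cite{BY}, as we now check.

\begin{corollary}\label{cor:contraction}
If $T\in\BC_\al$, then $T\in\BC_{1,r}$, the spectrum of $T$ lies in $\cl\A$, and
$\CO x(z)=D(z-T)^{-1}x$ for all $x\in H$ and $z\in\B$.
\end{corollary}

\begin{proof}
We have $J\in\BC_{1,r}$, and $VT^{\pm1}=J^{\pm1}V$ by \eqref{eq:intertwine}.
Hence $T\in\BC_{1,r}$. It follows that $(z-T)^{-1}$ equals
$\sum_{n\ge1}T^{n-1}z^{-n}$ for $\abs{z}>1$ and $-\sum_{n\le0}T^{n-1}z^{-n}$ for
$\abs{z}<r$. Now compare with \eqref{eq:coord}.
\end{proof}

\begin{remark}
The closures of $W_+H$ and $W_-H$ reduce $U$, since $TH=RH=H$. They may replace
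the two copies of $\CK$, which makes the model space separable whenever $H$ is.
If $\al(T^*,T)=0$, then $\FD=\{0\}$, and \eqref{eq:intertwine} shows that $T$ is
subnormal (cf.\ \cite[Theorem~2.8]{BY}).
\end{remark}

\section{The dual shift and the inclusions of classes}
\label{sec:dual}

Let $\CG(E)$ be the Hilbert space of $E$-valued analytic functions
$g(z)=\sum_{n\in\Z}g_nz^n$ on $\A$ such that
\[
\norm{g}^2:=\sum_{n\in\Z}\max\{1,r^{2n}\}\norm{g_n}^2<\infty ,
\]
and let $M_z$ be multiplication by $z$ on it. For $E=\C$, this is the space
studied in \cite{Tsi22}. The following is a form of the duality used in
\cite[Section~3]{BY}.

\begin{proposition}\label{prop:dual}
The adjoint of $M_z^t$ on $H^2_r(\B,E)$ is unitarily equivalent to $M_z$ on
$\CG(E)$.
\end{proposition}

\begin{proof}
In coordinates, the adjoint is $(b_n)\mapsto(w_{n-1}b_{n-1}/w_n)$. Since
$1/w_n=(1-r^2)\max\{1,r^{2n}\}$, the substitution $g_n=(1-r^2)^{1/2}w_nb_n$ is a
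unitary map onto $\CG(E)$. It carries the adjoint to $(g_n)\mapsto(g_{n-1})$.
\end{proof}

The test functions in the next proof are the Fej\'er means of the series
$2\sum_{n\in\Z}z^n/(1+r^n)$. A regularized version of this series appears in
Agler's description of $\Sp\A$ (see \cite{Agler85} and the introduction of
\cite{PT23}). We do not use that description.

\begin{lemma}\label{lem:spectral}
$\Sp\A\subset\BC_\al$.
\end{lemma}

\begin{proof}
Let $T\in\Sp\A$; in particular, $T$ is invertible. For $N\ge2$, put
\[
\varphi(z):=1+\sum_{n=1}^{N}c_n\big(z^n+(r/z)^n\big),\qquad
c_n:=\frac{2(1-n/N)}{1+r^n}.
\]
At both $z=e^{i\theta}$ and $z=re^{i\theta}$, the real part of $\varphi$ equals
the Fej\'er kernel $1+2\sum_{n=1}^N(1-n/N)\cos n\theta\ge0$. Hence
$\re\varphi\ge0$ on $\cl\A$, and the rational function
$(1-\varphi)/(1+\varphi)$ is bounded by $1$ there. For $\zeta$ in the unit circle
$\T$, the operator $\zeta T$ is also in $\Sp\A$. Therefore
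$\norm{y-\varphi(\zeta T)y}\le\norm{y+\varphi(\zeta T)y}$, that is,
\begin{equation}\label{eq:accretive}
\re\ip{\varphi(\zeta T)y}{y}\ge0,\qquad y\in H .
\end{equation}
Let $h(z):=1+r-z-r/z$, fix $x\in H$, and take
\[
y=h(\zeta T)x=(1+r)x-\zeta Tx-\bar\zeta Rx .
\]
The terms of degrees $0$ and $\pm1$ in the Laurent polynomial $\varphi h$ are
$a_0+a_1(z+r/z)$, where
\[
a_0=1+r-2rc_1,\qquad a_1=(1+r)c_1-1-rc_2 .
\]
Averaging \eqref{eq:accretive} over $\zeta\in\T$ thus gives
\[
(1+r)a_0\norm{x}^2-a_1\big(\norm{Tx}^2+\norm{Rx}^2\big)\ge0 .
\]
As $N\to\infty$, we have $(1+r)a_0\to(1-r)^2$ and $a_1\to(1-r)^2/(1+r^2)$.
Consequently $\norm{Tx}^2+\norm{Rx}^2\le(1+r^2)\norm{x}^2$, which says that
$q_T(x)\ge0$.
\end{proof}

For strictness we pass to adjoints. This device is applied in \cite{BY} to the
first inclusion, and it settles the second one as well.

\begin{proof}[Proof of Theorem~\ref{thm:inclusions}]
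The inclusions are given by Lemma~\ref{lem:spectral} and
Corollary~\ref{cor:contraction}. Both $\Sp\A$ and $\BC_{1,r}$ are closed under
taking adjoints, so it suffices to show that $\BC_\al$ is not. We know that
$M_z^t\in\BC_\al$. On the other hand, $1$, $z$ and $r/z$ are unit vectors in
$\CG(\C)$, whence $q_{M_z}(1)=r^2-1<0$. By Proposition~\ref{prop:dual},
$(M_z^t)^*\notin\BC_\al$ for $E=\C$.
\end{proof}

\section{A consequence of the model}
\label{sec:consequence}

For completeness we derive the spectral bound. The comparison of norms used here
is that of \cite{BY} and \cite{Tsi22}; the latter paper also shows that the
constant is sharp.

\begin{theorem}[{\cite[Theorem~4.2]{BY}}]\label{thm:sqrt2}
Every $T\in\BC_\al$ has $\cl\A$ as a complete $\sqrt2$-spectral set.
\end{theorem}

\begin{proof}
Let $F$ be a rational $m\times m$ matrix function with $\norm{F(z)}\le1$ on
$\cl\A$. For an $\FD^m$-valued function $g$ analytic near $\cl\A$, put
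\[
\norm{g}_\partial^2:=\frac1{2\pi}\int_0^{2\pi}
\big(\norm{g(e^{i\theta})}^2+\norm{g(re^{i\theta})}^2\big)\,d\theta
=\sum_{n\in\Z}(1+r^{2n})\norm{g_n}^2 .
\]
Such functions are dense in $\CG(\FD^m)$, and they satisfy
$\norm{g}\le\norm{g}_\partial\le\sqrt2\,\norm{g}$. Hence
\[
\norm{Fg}\le\norm{Fg}_\partial\le\norm{g}_\partial\le\sqrt2\,\norm{g}.
\]
So $\cl\A$ is completely $\sqrt2$-spectral for $M_z$ on $\CG(\FD)$. Replacing
$F(z)$ by $F(\bar z)^*$ and using Proposition~\ref{prop:dual}, we get the same
for $M_z^t$. By the spectral theorem, $\norm{F(U\oplus rU^*)}\le1$. Finally, the
spectra of $T$ and $J$ lie in $\cl\A$, so \eqref{eq:intertwine} yields
$(I_m\otimes V)F(T)=F(J)(I_m\otimes V)$. Therefore
$\norm{F(T)}\le\norm{F(J)}\le\sqrt2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agler85}
J.~Agler, \emph{Rational dilation on an annulus},
Ann. of Math. (2) 121 (1985), 537--563.

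\bibitem{BY}
G.~Bello and D.~V. Yakubovich, \emph{An operator model in the annulus},
J. Operator Theory 90 (2023), 25--40. Results are numbered as in
arXiv:2106.08757.

\bibitem{Bre61}
S.~Brehmer, \emph{\"Uber vertauschbare Kontraktionen des Hilbertschen Raumes},
Acta Sci. Math. (Szeged) 22 (1961), 106--111.

\bibitem{Con90}
J.~B. Conway, \emph{A Course in Functional Analysis}, 2nd ed.,
Graduate Texts in Mathematics 96, Springer, New York, 1990.

\bibitem{CV93}
R.~E. Curto and F.-H. Vasilescu, \emph{Standard operator models in the polydisc},
Indiana Univ. Math. J. 42 (1993), 791--810.

\bibitem{Ker89}
L.~K\'erchy, \emph{Isometric asymptotes of power bounded operators},
Indiana Univ. Math. J. 38 (1989), 173--188.

\bibitem{McCP23}
S.~McCullough and J.~E. Pascoe, \emph{Geometric dilations and operator annuli},
J. Funct. Anal. 285 (2023); arXiv:2202.08872.

\bibitem{PT23}
S.~Pal and N.~Tomar, \emph{The $2\times2$ block matrices associated with an
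annulus}, arXiv:2311.06764.

\bibitem{PT25}
S.~Pal and N.~Tomar, \emph{Dilation on an annulus and von Neumann's inequality on
certain varieties in the biball}, arXiv:2505.08476.

\bibitem{SzN47}
B.~Sz.-Nagy, \emph{On uniformly bounded linear transformations in Hilbert space},
Acta Sci. Math. (Szeged) 11 (1947), 152--157.

\bibitem{Tsi22}
G.~Tsikalas, \emph{A von Neumann type inequality for an annulus},
J. Math. Anal. Appl. 506 (2022); arXiv:2106.06013.

\end{thebibliography}

\end{document}
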